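\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newcommand{\nodeset}{\mathcal{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cip}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\cd}{\,|\,}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Exchangeable Networks, Markov Properties,\\ and Consistency: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauritzen, Rinaldo and Sadeghi found six graphical Markov structures for exchangeable random networks, and showed that three remain once consistency under taking subnetworks is required. Their proof passes through the Aldous--Hoover representation and Lebesgue's differentiation theorem. We replace it by one instance of the Cauchy--Schwarz inequality, applied three times. The argument assumes a single independence statement on four nodes, and it treats the bidirected and the undirected Kneser graph together. We also prove the case of the Frank--Strauss models, which was stated without proof, and note that it depends on their strict positivity.

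\medskip
\noindent\textbf{Keywords:} bidirected Markov property, consistency, Erd\H{o}s--R\'enyi model, exchangeability, Frank--Strauss model, Kneser graph, quasirandomness.
\end{abstract}

\section{Introduction}

Three requirements are often placed on a model for random networks: that the labels of the nodes be irrelevant, that the dependence among ties be described by a graph, and that the models for different numbers of nodes agree with each other. The main result of \citet{lrs18}, henceforth LRS, determines how these can be combined. Exchangeability allows six dependence graphs: the empty graph, the complete graph, and the undirected and bidirected versions of the incidence graph and of its complement, the Kneser graph. Consistency then reduces the two Kneser models and the model of \citet{fra86}, which belongs to the undirected incidence graph, to independent ties. This leaves the empty graph, the bidirected incidence graph, and the complete graph.

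The work in their proof lies in the bidirected Kneser case (LRS, Lemma~4 and Proposition~7; we use the numbering of the arXiv version). Following \citet[Theorem~10]{df81}, they represent the network by a measurable function of three variables, using the theorem of \citet{ald81} and \citet{hoo79}. They show that this function is constant through a series of variance calculations, with Lebesgue's differentiation theorem needed to extend an identity to a diagonal of measure zero.

The underlying phenomenon, that four-cycles control all other subgraphs, is familiar from the quasirandom graphs of \citet{cgw89}. Quoting their theorem replaces the calculations, but one must then also pass from the random network to a graph limit. \citet[Theorem~1.5]{dtv21} prove a quantitative four-cycle theorem for random arrays themselves, in much greater generality and by a considerably longer argument. Closest to our method is the inequality
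\begin{equation}\label{eq:sah}
t(B,W)^2\le |t(K_{2,d},W)|
\end{equation}
for the density of a graph $B$ with a vertex of degree $d$ in a signed kernel $W$ with $|W|\le1$. It appears in \citet[Proposition~3.2]{sah23}, who traces it to \citet{con09}; see also \citet{lov11}. We borrow the idea of \eqref{eq:sah}, but use none of these results. Our contributions are as follows.
\begin{itemize}
\item We observe that the argument behind \eqref{eq:sah} works on the centred ties of an exchangeable network, with no kernel in sight, and that it alone settles the bidirected Kneser case. Lemma~\ref{lem:copy} and Proposition~\ref{prop:kneser} below contain the entire proof.
\item The proof uses only that $(X_{12},X_{34})$ is independent of $(X_{13},X_{24})$. It therefore also covers the undirected Kneser case, which LRS state without proof.
\item We prove the Frank--Strauss case, for which LRS also omit the proof, from the factorization theorem of \citet{fra86}. The parameters may depend arbitrarily on the number of nodes, whereas they are held fixed in the notion of projectivity studied by \citet{sr13}.
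\end{itemize}
Like LRS, we consider only undirected and bidirected dependence graphs. \citet{sad20} shows that more general graphs lead to the same six structures.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:structures} derives the six structures. In Section~\ref{sec:consistent} we eliminate three of them and collect the results in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks and exchangeability}

A \emph{dyad} is an unordered pair $ij$ of distinct nodes. A \emph{random network} on a node set $\nodeset$ is a family $X=(X_{ij})$ of $\{0,1\}$-valued random variables indexed by the dyads, and $ij$ is a \emph{tie} if $X_{ij}=1$. We identify a realization $x$ with its set of ties, and write $d_i(x)$ for the degree of node $i$ and $t(x)$ for the number of triangles. A finite set $B$ of dyads is regarded as a graph without isolated nodes. The complete bipartite graph with parts of sizes $2$ and $d$ is denoted by $K_{2,d}$, and $[n]=\{1,\dots,n\}$.

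A finite network is \emph{exchangeable} if permuting the nodes leaves its distribution unchanged, and an infinite network is exchangeable if all its finite induced subnetworks are. A network is \emph{Erd\H{o}s--R\'enyi} if the $X_{ij}$ are independent and identically distributed.

\subsection{Markov properties}

Let $G$ be a graph whose vertices are the dyads of a finite node set, and let $A$, $B$, $S$ range over disjoint sets of dyads. The network is \emph{Markov} with respect to the undirected graph $G$ if $X_A\cip X_B\cd X_S$ whenever each path from $A$ to $B$ meets $S$. It is Markov with respect to the bidirected graph $G_{\leftrightarrow}$ if $X_A\cip X_B\cd X_S$ whenever no path from $A$ to $B$ stays inside $A\cup B\cup S$.

In the \emph{incidence graph} $L$, two dyads are adjacent when they share a node. Its complement $L^c$ is the \emph{Kneser graph}. A \emph{Frank--Strauss distribution} is a strictly positive exchangeable distribution that is Markov with respect to $L$. By the theorem of \citet{fra86}, the logarithm of such a distribution is an affine function of the number of triangles and the numbers of $k$-stars, $k\ge1$. The latter are $\sum_i\binom{d_i(x)}{k}$, halved when $k=1$, so
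\begin{equation}\label{eq:fs}
P(x)=\tau^{t(x)}\prod_{i\in\nodeset}g_{d_i(x)}
\end{equation}
for some positive numbers $\tau,g_0,\dots,g_{|\nodeset|-1}$. This fact is needed only in Section~\ref{sec:fs}.

\section{Possible independence structures}\label{sec:structures}

The \emph{dependence skeleton} of a finite network joins two dyads unless their variables are conditionally independent given some set of other dyads. The following is Proposition~3 of LRS, and the proof is theirs, phrased in terms of orbits.

\begin{prop}\label{prop:skeleton}
The dependence skeleton of a finite exchangeable network is the empty graph, $L$, $L^c$, or the complete graph.
\end{prop}
\begin{proof}
Permutations of the nodes preserve the distribution and hence the skeleton. The edge set of the skeleton is thus a union of orbits of pairs of dyads. There are at most two orbits: the pairs that share a node, and the pairs that do not.
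\end{proof}

The undirected and bidirected Markov properties agree for the empty graph and for the complete graph. There are therefore six structures to consider: these two, and $L$, $L_{\leftrightarrow}$, $L^c$, $L^c_{\leftrightarrow}$.

\section{Consistent systems of exchangeable models}\label{sec:consistent}

From now on $\nodeset=\{1,2,\dots\}$. A \emph{system} assigns to each finite $\nodeset'\subset\nodeset$ a set $\mathcal{P}_{\nodeset'}$ of distributions of networks on $\nodeset'$, which we call its \emph{members}. It is \emph{strongly consistent} if, for $\nodeset''\subseteq\nodeset'$, the marginals on $\nodeset''$ of the elements of $\mathcal{P}_{\nodeset'}$ are exactly the elements of $\mathcal{P}_{\nodeset''}$.

In a strongly consistent system, any member can be extended one node at a time without leaving the system. It is therefore a marginal of an infinite network all of whose finite marginals are members. So it suffices to study a single infinite exchangeable network $X$. We write $P_n$ for its marginal distribution on $[n]$.

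\subsection{The Kneser models}\label{sec:kneser}

Let $\eta=\mathbb{P}(X_{12}=1)$ and, for a finite set $B$ of dyads, put
\[
Y_{ij}=X_{ij}-\eta,\qquad m(B)=\E\prod_{ij\in B}Y_{ij}.
\]
By exchangeability, $m(B)$ depends only on the isomorphism class of $B$.

\begin{lemma}\label{lem:copy}
Let $X$ be an infinite exchangeable network. If $B$ has a node of degree $d$ and $m(K_{2,d})=0$, then $m(B)=0$.
\end{lemma}
\begin{proof}
Let $v$ be that node, $A$ its set of neighbours in $B$, and $R$ the product of the $Y_{ij}$ over the dyads of $B$ not containing $v$. Let $w$ range over $v$ and $k-1$ nodes outside $B$, and put $S_w=\prod_{a\in A}Y_{aw}$. Exchangeability gives $\E(RS_w)=m(B)$, and $\E(S_wS_{w'})=m(K_{2,d})$ for $w\ne w'$. Since $|R|\le1$ and $|S_w|\le1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
m(B)^2=\Big\{\E\Big(R\cdot\frac1k\sum_wS_w\Big)\Big\}^2
\le\E\Big\{\Big(\frac1k\sum_wS_w\Big)^2\Big\}
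\le\frac1k+|m(K_{2,d})|.
\end{equation}
Now let $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:kneser}
An infinite exchangeable network satisfying
\begin{equation}\label{eq:indep}
(X_{12},X_{34})\cip(X_{13},X_{24})
\end{equation}
is Erd\H{o}s--R\'enyi.
\end{prop}
\begin{proof}
By \eqref{eq:indep} we have $m(K_{2,1})=\E(Y_{12}Y_{13})=0$, so the lemma gives $\E(Y_{12}Y_{34})=0$. The four dyads in \eqref{eq:indep} form a copy of $K_{2,2}$, and hence
\[
m(K_{2,2})=\E(Y_{12}Y_{34})\,\E(Y_{13}Y_{24})=0.
\]
Every $K_{2,d}$ has a node of degree two, so the lemma gives $m(K_{2,d})=0$ for all $d\ge1$. A third application gives $m(B)=0$ for all non-empty $B$. On expanding the products in
\[
P_n(x)=\E\Big\{\prod_{ij\in x}(\eta+Y_{ij})\prod_{ij\notin x}(1-\eta-Y_{ij})\Big\},
\]
only the constant term $\eta^{|x|}(1-\eta)^{\binom n2-|x|}$ remains.
\end{proof}

On four nodes, the Kneser graph has the three connected components $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. Both its undirected and its bidirected Markov property thus imply \eqref{eq:indep}, and both Kneser cases are proved.

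The moment criterion in Lemma~4 of LRS follows in the same way. It assumes that a given $2$-star is present with probability $\eta^2$ and a given four-cycle with probability $\eta^4$. The first condition says that $m(K_{2,1})=0$. Then $m$ vanishes on all non-empty proper subsets of the four-cycle, as each has a node of degree one. The second condition now reads $m(K_{2,2})=0$, and the proof above continues unchanged.

\subsection{The Frank--Strauss model}\label{sec:fs}

In the remaining case we compare \eqref{eq:fs} for two consecutive numbers of nodes.

\begin{prop}\label{prop:fs}
If every $P_n$ is a Frank--Strauss distribution, then $X$ is Erd\H{o}s--R\'enyi.
\end{prop}
\begin{proof}
Fix $n=2r\ge8$, and let $\tau,g_0,\dots,g_n$ be the parameters of $P_{n+1}$ in \eqref{eq:fs}. We show that $\tau=1$ and that $(g_k)$ is a geometric sequence. Then $P_{n+1}(x)$ is proportional to $(g_1/g_0)^{2|x|}$, which proves the claim as $r$ is arbitrary. Summing over the indicators $s_i$ of the ties from node $n+1$, and writing $|s|=\sum_is_i$, we get
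\begin{equation}\label{eq:marg}
P_n(x)=\tau^{t(x)}\sum_{s\in\{0,1\}^n}g_{|s|}\prod_{i=1}^ng_{d_i(x)+s_i}\prod_{ij\in x}\tau^{s_is_j}.
\end{equation}

\emph{Step 1: $\tau=1$.} Let $x$ be a cycle of length $2r$, and let $x'$ consist of two disjoint cycles of length $r$. They have the same degrees and no triangles, so $P_n(x)=P_n(x')$ by \eqref{eq:fs} applied to $P_n$. Let $\Lambda$ be the linear map on polynomials of degree at most $n$ that sends $u^k$ to $g_k$, and put
\[
M=\begin{pmatrix}g_2&g_3u\\ g_2&\tau g_3u\end{pmatrix},
\quad\text{so that}\quad
\tr M^k=\sum_{s\in\{0,1\}^k}u^{|s|}\prod_{i=1}^kg_{2+s_i}\tau^{s_is_{i+1}},
\]
where $s_{k+1}=s_1$. Every $2\times2$ matrix $Q$ satisfies $(\tr Q)^2-\tr Q^2=2\det Q$. Hence, by \eqref{eq:marg},
\[
0=P_n(x')-P_n(x)=\Lambda\{(\tr M^r)^2-\tr M^{2r}\}=2g_r\{(\tau-1)g_2g_3\}^r,
\]
and $\tau=1$.

\emph{Step 2: $g_kg_{k+2}\ge g_{k+1}^2$ for $0\le k\le n-2$.} Prescribe values for $X_{12}$ and for $X_{1j},X_{2j}$, $5\le j\le n+1$, so that nodes $1$ and $2$ each have $k$ ties among these dyads. Let $I$ be the indicator that these values occur. The variables
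\[
Z_j=I\cdot(X_{1j}-X_{2j}),\qquad j=3,4,n+2,n+3,\dots,
\]
are exchangeable. A sum of $l$ of them has second moment at most $l+l(l-1)\E(Z_3Z_4)$, and letting $l\to\infty$ shows that $\E(Z_3Z_4)\ge0$.

Given the ties within $\{3,\dots,n+1\}$, exactly four networks on $[n+1]$ have $Z_3Z_4\neq0$, and they agree in the degrees of $3,\dots,n+1$. In two of them $Z_3Z_4=1$ and nodes $1$ and $2$ have degrees $k$ and $k+2$ in some order. In the other two $Z_3Z_4=-1$ and both degrees are $k+1$. By \eqref{eq:fs} with $\tau=1$, $\E(Z_3Z_4)$ is therefore a positive multiple of $g_kg_{k+2}-g_{k+1}^2$.

\emph{Step 3: $(g_k)$ is geometric.} Put
\[
v_k=\begin{pmatrix}g_k\\ g_{k+1}\end{pmatrix},\qquad
H_k=\begin{pmatrix}g_k&g_{k+1}\\ g_{k+1}&g_{k+2}\end{pmatrix}.
\]
By Step~2, the matrices $H_0,\dots,H_{n-2}$ are positive semidefinite and the ratios $g_{k+1}/g_k$ are non-decreasing. Suppose that the ratios are not all equal. Then some $H_k$ is positive definite, and $v_a$ and $v_{a+2}$ are linearly independent for some $0\le a\le n-3$.

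Take the network on $[n]$ with ties $34$ and $56$. If $a\ge1$, add the tie $12$, together with $a-1$ ties from $1$ to $\{5,\dots,n\}$ and $a-1$ ties from $2$ to $\{3,4,7,\dots,n\}$. Now $d_1=d_2=a$. Replacing $34$ by $13$ and $14$ raises $d_1$ by two, replacing $56$ by $25$ and $26$ raises $d_2$ by two, and neither changes any other degree. We obtain four networks $x^{bc}$ with $d_1=b$ and $d_2=c$, where $b,c\in\{a,a+2\}$.

The two replacements involve the disjoint node sets $\{1,3,4\}$ and $\{2,5,6\}$. Under $P_n$, the subnetworks on these sets are conditionally independent given the other dyads, so the $2\times2$ matrix $\{P_n(x^{bc})\}$ has rank one. But \eqref{eq:marg} gives
\[
P_n(x^{bc})=v_b^{\top}\Big(\sum_{k=0}^{n-2}\gamma_kH_k\Big)v_c,
\qquad
\gamma_k=\sum_{s_3+\dots+s_n=k}\ \prod_{i=3}^ng_{d_i+s_i}>0.
\]
This is the Gram matrix of two linearly independent vectors under a positive definite form, and so has rank two, a contradiction.
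\end{proof}

Strict positivity is built into the exponential form of the Frank--Strauss model. The Markov property alone would not suffice.

\begin{example}
Let all $X_{ij}$ equal the outcome of one toss of a fair coin. Since $L$ is connected, a set separating two non-empty sets of dyads is non-empty, and conditioning on it determines the whole network. Every $P_n$ is thus exchangeable and Markov with respect to $L$, but $X$ is not Erd\H{o}s--R\'enyi.
\end{example}

\subsection{The classification}

Together with Proposition~\ref{prop:skeleton}, the next statement is the main result of LRS.

\begin{theorem}\label{thm:main}
Consider strongly consistent systems of exchangeable distributions over a countably infinite node set.
\begin{enumerate}[\rm(a)]
\item If all members of such a system are Markov with respect to $L^c_{\leftrightarrow}$, or all are Markov with respect to $L^c$, or all are Frank--Strauss distributions, then all members are Erd\H{o}s--R\'enyi.
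\item The other three structures occur and are distinct. There are systems of strictly positive distributions that are Markov with respect to the empty graph; to $L_{\leftrightarrow}$ but not the empty graph; and to the complete graph but not $L_{\leftrightarrow}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), extend a given member to an infinite network within the system, and apply Proposition~\ref{prop:kneser} or Proposition~\ref{prop:fs}.

For (b), let $U_0,U_1,\dots$ be independent and uniform on $(0,1)$. Given these, let the ties $ij$ occur independently with probability $1/2$, $U_iU_j$, or $U_0$, respectively. In each case the finite marginals are strictly positive and exchangeable, and form a strongly consistent system. The first network is Erd\H{o}s--R\'enyi.

In the second, the covariance of $X_{12}$ and $X_{13}$ is $1/48$, which excludes the empty graph. The components of the subgraph of $L$ induced by $A\cup B\cup S$ involve disjoint sets of nodes and are therefore independent. If none of them meets both $A$ and $B$, it follows that $X_A\cip X_B\cd X_S$. This is the Markov property for $L_{\leftrightarrow}$.

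In the third, the covariance of $X_{12}$ and $X_{34}$ is $1/12$, which excludes $L_{\leftrightarrow}$, while the complete graph imposes no condition.
\end{proof}

\section{Discussion}

The collapse of the Kneser models has turned out to be a second-moment fact. The Markov property is used only on four nodes, and consistency serves only to supply many exchangeable copies of one node.

For this reason the proof also applies, approximately, to finite networks, where the Aldous--Hoover representation is unavailable. Suppose that $X$ is exchangeable on $n+k$ nodes, with $n\ge3$ and $k\ge1$, and satisfies \eqref{eq:indep}. If $B$ is non-empty and has at most $n$ nodes, the three applications of \eqref{eq:cs} involve graphs with at most $n+1$ nodes, so $k-1$ further nodes are available each time. They give in turn
\[
m(K_{2,2})=m(\{12,34\})^2\le\frac1k,\qquad
m(K_{2,d})^2\le\frac2k\quad(d<n),\qquad
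|m(B)|\le2k^{-1/4}.
\]
Subnetworks of fixed size in a large Kneser model, undirected or bidirected, are thus close to Erd\H{o}s--R\'enyi even when the model cannot be extended. We have not tried to optimize the rate.

\end{document}
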